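\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{The recursion for the marked-graph bracket,\\ by a change of one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traldi's bracket polynomial of multiply marked graphs extends the Kauffman
bracket, and it satisfies a recursion built on marked local complementation.
We give a short proof of this recursion from the definitions. The six vertex
marks are identified with the six ordered pairs of distinct elements of
$\{1,s,s+1\}\subset GF(2)[s]$, and each pair supplies the coefficients of a
linear equation. A graph and its marked local complement then have the same
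equations, up to a change of one variable, and this is seen without
distinguishing marks, loops or states. The same equations count the closed
curves in a Kauffman state.

\bigskip

\textit{Keywords.} graph, interlacement, Kauffman bracket, local complement,
nullity, virtual link

\bigskip

\textit{2020 Mathematics Subject Classification.} 05C31, 05C50, 57K14
\end{abstract}

\section{Introduction}

A \textit{state} of a classical or virtual link diagram $D$ is a choice of one
of two smoothings, $A$ or $B$, at every classical crossing. Write $a(S)$ and
$b(S)$ for the numbers of smoothings of the two kinds in a state $S$, and
$c(S)$ for the number of closed curves that result. The three-variable
\textit{Kauffman bracket} \cite{Kau, Kv} is
\[
[D]=\sum_{S}A^{a(S)}B^{b(S)}d^{c(S)-1}.
\]
Sorting the states by their smoothing at one crossing gives the recursion
$[D]=A[D_{A}]+B[D_{B}]$.

Traldi and Zulli \cite{TZ} expressed the bracket of a knot diagram through
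nullities of binary matrices obtained from an interlacement graph, and so
arrived at a bracket polynomial for arbitrary graphs. Traldi accommodated
links by marking some of the vertices \cite{T2}. In \cite{T4}, prompted by the
graph-links of Ilyutko and Manturov \cite{IM}, he introduced six kinds of
marks and a \textit{marked local complement} $G_{cru}^{v}$, and obtained a
recursion close to Kauffman's.

The aim of this note is a simpler proof of that result, which is stated below.
Section 2 describes the marks and the operation $G\mapsto G_{cru}^{v}$.
Section 3 defines the bracket and proves its invariance under this operation,
and Section 4 completes the proof. These sections use no result from the
literature. Section 5, which is not needed for the recursion, recovers the
connection with link diagrams.

\begin{theorem}
\label{main} \emph{(Traldi \cite[Theorem 1]{T4})} The bracket of marked graphs
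obeys the following rules, and they suffice to compute it recursively.

(a) The empty graph has bracket $1$. A graph with one vertex and no free loop
has the bracket shown here.
\[
\begin{array}{l|ccc}
& \text{unmarked or }u & r\text{ or }ur & c\text{ or }cr\\ \hline
\text{unlooped} & Ad+B & A+Bd & A+B\\
\text{looped} & A+Bd & Ad+B & A+B
\end{array}
\]

(b) Adjoining a free loop multiplies the bracket by $d$.

(c) For an isolated vertex $v$ we have $[G]=[\{v\}]\cdot[G-v]$, with $[\{v\}]$
as in (a).

(d) For an unlooped vertex $v$ marked $c$, or a looped vertex $v$ marked $cr$,
\[
[G]=A[G-v]+B[G_{cru}^{v}-v].
\]
For a looped vertex $v$ marked $c$, or an unlooped vertex $v$ marked $cr$,
\[
[G]=B[G-v]+A[G_{cru}^{v}-v].
\]

(e) $[G]=[G_{cru}^{v}]$ whenever some neighbor of $v$ is marked $u$ or $ur$.

(f) $[G]=[G_{cru}^{w}]$ whenever $w$ is unmarked or marked $r$.
\end{theorem}

The difficulty lies in the fact that each term of $[G]$ involves a matrix from
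which some rows and columns have been deleted, and the deletions depend on
marks that local complementation changes. The proof in \cite{T4} first checks,
mark by mark, that the deletions away from $v$ agree in $G$ and $G_{cru}^{v}$.
It then settles four cases at $v$ with three block-matrix calculations, and
finally extracts (d) from six identities, one for each mark.

Later work gives other routes to this kind of invariance. Traldi replaced the
marks with three labels and argued with block matrices according to the label
of $v$ \cite{Tint}. For interlacement graphs he replaced deletions with unit
columns, and checked a row operation for each kind of column and each label
\cite{Tnon}. He later described local complementation as a basis exchange in a
binary matroid with three elements per vertex \cite{Tmat}. Brijder and
Hoogeboom \cite{BH} proved a general recursion for multimatroids. To reach
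Theorem \ref{main} by any of these routes one must also translate the marks
into pairs of labels, and verify that the two kinds of local complementation
correspond.

We arrange instead for the marks to \textit{be} the coefficients $(p,q)$ of
linear equations $px+qy=0$. The six rules for changing marks become the single
instruction to add one coefficient to the other, and the case analysis is
replaced by the identity
\begin{equation}
p(x+y)+(p+q)y\;=\;px+qy\;=\;(p+q)x+q(x+y) \label{key}
\end{equation}
over $GF(2)$. The proof of invariance never asks which mark a vertex carries,
whether it is looped, or whether it is deleted.

The underlying linear algebra is not new. The coefficient matrix of our
equations is the transpose of the matrix used in \cite{Tnon}, and such
matrices occur earlier in the work of Aigner and van der Holst \cite{AH}. Our
change of variable is the one that accompanies local complementation in
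Bouchet's theory of isotropic systems \cite{B1, B2}; Van den Nest, Dehaene and
De Moor give it in matrix form \cite[Theorem 2]{VDD}. Indeed, \cite{T4} already
suggests that isotropic systems should be relevant. What this note adds is the
encoding (\ref{array}) of the marks, which lets that change of variable act
directly on the definition of the bracket.

\section{Marks and local complementation}

All graphs are finite. Each vertex is looped or unlooped, and multiplicities
of edges play no role. The set $N(v)$ of \textit{neighbors} of $v$ never
includes $v$, and $v$ is \textit{isolated} if $N(v)$ is empty. A graph may
also have \textit{free loops}, which contain no vertices and are retained when
a vertex is removed. The numbered definitions in this section and the next are
those of \cite{T4}.

\begin{definition}
In a \emph{marked graph} every vertex has one of six marks: (unmarked), $r$,
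$c$, $cr$, $u$, $ur$.
\end{definition}

\begin{definition}
\label{mlc} The \emph{marked local complement} $G_{cru}^{v}$ differs from $G$
in exactly three ways.

1. The adjacency of every two distinct neighbors of $v$ is reversed.

2. The mark of $v$ changes by $c\leftrightarrow cr$,
(unmarked)$\,\leftrightarrow u$, $r\leftrightarrow ur$.

3. The mark of each neighbor of $v$ changes by (unmarked)$\,\leftrightarrow r$,
$c\leftrightarrow ur$, $cr\leftrightarrow u$.
\end{definition}

Place the marks in an array whose rows are the pairs listed in item 2 and
whose columns are the pairs listed in item 3. Label the rows and columns with
the polynomials $1,s,s+1\in GF(2)[s]$.
\begin{equation}
\begin{array}{l|ccc}
& q=1 & q=s & q=s+1\\ \hline
p=1 & \cdot & c & cr\\
p=s & \text{(unmarked)} & \cdot & u\\
p=s+1 & r & ur & \cdot
\end{array}
\label{array}
\end{equation}
We identify each mark with its position $(p,q)$. Marked local complementation
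moves the mark of $v$ along its row, and the mark of a neighbor along its
column. In either case the new coordinate is the one label different from both
$p$ and $q$. The three labels sum to $0$, so this label is $p+q$. Items 2 and 3
therefore say
\begin{equation}
(p,q)\mapsto(p,p+q)\ \text{ at }v,\qquad
(p,q)\mapsto(p+q,q)\ \text{ on }N(v). \label{rule}
\end{equation}

\section{The marked-graph bracket}

Let $G$ be a marked graph with vertex set $V$, and let $T\subseteq V$. For
$w\in V$ define $s_{w}\in GF(2)$ to be $1$ if exactly one of the statements
``$w$ is looped'' and ``$w\in T$'' holds, and $0$ otherwise. Put
$\delta_{w}=s_{w}+1$ if the mark of $w$ contains the letter $r$, and
$\delta_{w}=s_{w}$ if it does not.

\begin{definition}
\label{bracket} Call $w$ \emph{deleted} if it is marked $c$ or $cr$ and
$\delta_{w}=0$, or if it is marked $u$ or $ur$ and $\delta_{w}=1$. Let
$\mathcal{A}(G)_{T}$ be the matrix over $GF(2)$, indexed by the vertices that
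are not deleted, whose diagonal entries are the $\delta_{w}$ and whose other
entries record adjacency in $G$. Let $\nu(G,T)$ be its nullity, which is $0$
for the empty matrix. If $G$ has $\phi$ free loops, its \emph{bracket} is
\[
[G]=d^{\phi}\sum_{T\subseteq V}A^{|V|-|T|}B^{|T|}d^{\nu(G,T)}.
\]
\end{definition}

We describe $\nu(G,T)$ with one unknown and one equation for every vertex,
deleted or not. Let $(p_{w},q_{w})$ be the mark of $w$ evaluated at $s=s_{w}$.
The \textit{equations of} $(G,T)$, for a vector $x\in GF(2)^{V}$, are
\begin{equation}
p_{w}x_{w}+q_{w}y_{w}=0\quad(w\in V),\qquad\text{where }\
y_{w}=\sum_{z\in N(w)}x_{z}. \label{system}
\end{equation}

\begin{lemma}
\label{dimension} The solution space of (\ref{system}) has dimension
$\nu(G,T)$.
\end{lemma}

\begin{proof}
By (\ref{array}), the pair $(p_{w},q_{w})$ is $(1,\delta_{w})$ for the marks
$c$ and $cr$, $(\delta_{w},\delta_{w}+1)$ for $u$ and $ur$, and
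$(\delta_{w},1)$ for the other two. So the equation at $w$ is $x_{w}=0$ if $w$
is deleted, and $\delta_{w}x_{w}+y_{w}=0$ if it is not. The solutions are thus
the null vectors of $\mathcal{A}(G)_{T}$, extended by zeros.
\end{proof}

\begin{theorem}
\label{invariance} \emph{(\cite[Section 4]{T4})} For all $v\in V$ and
$T\subseteq V$ we have $\nu(G,T)=\nu(G_{cru}^{v},T)$. In particular
$[G]=[G_{cru}^{v}]$.
\end{theorem}

\begin{proof}
Put $x_{v}^{\prime}=x_{v}+y_{v}$, and $x_{w}^{\prime}=x_{w}$ for $w\neq v$. As
$y_{v}$ does not involve $x_{v}$, the linear map $x\mapsto x^{\prime}$ is
invertible. Let $y_{w}^{\prime}$ be the sum of the $x_{z}^{\prime}$ over the
neighbors $z$ of $w$ in $G_{cru}^{v}$. If $w\notin N(v)$ these neighbors form
the set $N(w)$, which omits $v$, so $y_{w}^{\prime}=y_{w}$. If $w\in N(v)$ they
form the symmetric difference of $N(w)$ and $N(v)-\{w\}$, which contains $v$,
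so
\[
y_{w}^{\prime}=y_{w}+(y_{v}+x_{w})+(x_{v}^{\prime}-x_{v})=x_{w}+y_{w}.
\]

The loops are unchanged, and hence so is every $s_{w}$. By (\ref{rule}), the
equation of $(G_{cru}^{v},T)$ at $w$, applied to $x^{\prime}$, has left-hand
side
\[
\begin{array}{ll}
p_{w}(x_{w}+y_{w})+(p_{w}+q_{w})y_{w} & \text{if }w=v,\\[2pt]
(p_{w}+q_{w})x_{w}+q_{w}(x_{w}+y_{w}) & \text{if }w\in N(v),
\end{array}
\]
and $p_{w}x_{w}+q_{w}y_{w}$ otherwise. By (\ref{key}) it is always
$p_{w}x_{w}+q_{w}y_{w}$. So $x\mapsto x^{\prime}$ carries one solution space
onto the other, and Lemma \ref{dimension} applies.
\end{proof}

\section{Recursion}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (e) and (f) are instances of Theorem \ref{invariance}. Part (b) and the
bracket of the empty graph are immediate from Definition \ref{bracket}.

Suppose $v$ is isolated. Its equation is $p_{v}x_{v}=0$, and the remaining
equations are those of $(G-v,T-\{v\})$. So $v$ contributes a factor $A$ or $B$
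according as $v\notin T$ or $v\in T$, and a further factor $d$ exactly when
$p_{v}=0$. If $v$ is unlooped, the rows $p=1$, $s$, $s+1$ of (\ref{array})
therefore give $[G]$ as $[G-v]$ times $A+B$, $Ad+B$, $A+Bd$ respectively. A
loop at $v$ interchanges $A$ and $B$ in these factors. This proves (a) and (c).

Suppose $v$ is unlooped and marked $c$, or looped and marked $cr$. Then $v$ is
deleted in $G$ when $v\notin T$. In $G_{cru}^{v}$ it has the other one of these
two marks, and is deleted when $v\in T$. With Theorem \ref{invariance} this
gives
\[
\nu(G,T)=
\begin{cases}
\nu(G-v,T) & \text{if }v\notin T,\\
\nu(G_{cru}^{v},T)=\nu(G_{cru}^{v}-v,T-\{v\}) & \text{if }v\in T.
\end{cases}
\]
Summing the corresponding terms yields the first formula of (d). Reversing the
loop status of $v$ interchanges the roles of $v\in T$ and $v\notin T$, and
yields the second.

It remains to see that the rules suffice. Rules (a) and (b) evaluate a graph
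with no vertex. Otherwise choose any vertex $w$. If it is isolated, remove it
with (c). If not, choose a neighbor $v$ and follow the sequence
\[
\{\text{(unmarked)},\,r\}\ \xrightarrow{\ \text{(f) at }w\ }\ \{u,\,ur\}\
\xrightarrow{\ \text{(e) at }v\ }\ \{cr,\,c\},
\]
starting from the set that contains the mark of $w$. The vertices $v$ and $w$
remain adjacent throughout, and at the end (d) removes $w$. The computation
terminates by induction on the number of vertices.
\end{proof}

The nullities were compared for each $T$ separately. Consequently the same
proof gives the weighted form of the recursion \cite[Section 8]{T4}, in which
each vertex $v$ has its own weights $\alpha(v)$ and $\beta(v)$ in place of $A$
and $B$.

\section{Link diagrams}

For a link diagram, the equations (\ref{system}) describe the $2$-colorings of
the closed curves of a state. This gives the equality between the graph
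bracket and the Kauffman bracket, which \cite{T4} deduces from the
circuit-nullity formula \cite{CL, Tbn}. The argument below amounts to a proof
of that formula. It follows Bouchet's construction of an isotropic system from
the cycle space of a 4-regular graph \cite{B1}; see also the description of
the nullspace by core vectors in \cite{J, Tnon}.

Let $D$ be an oriented link diagram. Its \textit{universe} $U$ is the 4-regular
graph formed by the classical crossings and the arcs between them, with a free
loop for each link component that meets no classical crossing. Let $k$ be the
number of components of $U$, free loops included. Let $C$ consist of one Euler
circuit in each component, directed arbitrarily. Number the half-edges at each
vertex so that $C$ arrives on $1$, leaves on $2$, returns on $3$ and leaves
again on $4$. A smoothing is then one of the pairings $12|34$, $23|14$,
$13|24$, which we abbreviate to $12$, $23$, $13$.

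The marked graph $\mathcal{L}(D,C)$ has the vertices of $U$, a loop at each
negative crossing, and $k-1$ free loops. Distinct vertices $v$ and $w$ are
adjacent when a circuit of $C$ meets them in the order $v,w,v,w$. The marks are
determined by the smoothings as follows \cite[Section 4]{T4}.
\[
\begin{array}{l|cccccc}
& \text{(unmarked)} & r & c & cr & u & ur\\ \hline
A\text{ if positive, }B\text{ if negative} & 23 & 13 & 12 & 13 & 23 & 12\\
B\text{ if positive, }A\text{ if negative} & 13 & 23 & 13 & 12 & 12 & 23
\end{array}
\]
Let $S(T)$ be the state whose $B$ smoothings occur at the vertices of $T$. At
$w$ it uses the first row if $s_{w}=0$ and the second if $s_{w}=1$. Comparison
with (\ref{array}) shows that it uses $12$, $23$ or $13$ according as
$(p_{w},q_{w})$ is $(1,0)$, $(0,1)$ or $(1,1)$.

\begin{theorem}
\emph{(\cite[Section 4]{T4})} $[\mathcal{L}(D,C)]=[D]$.
\end{theorem}

\begin{proof}
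Color the edges and free loops of $U$ with elements of $GF(2)$, and write
$f_{1},\dots,f_{4}$ for the colors of the half-edges at a vertex $w$. Call the
coloring \textit{even} if $f_{1}+f_{2}=f_{3}+f_{4}$ at every $w$, and denote
this common value by $x_{w}$. Thus the color changes by $x_{w}$ each time $C$
passes through $w$. Every $x\in GF(2)^{V}$ comes from exactly $2^{k}$ even
colorings. Indeed, one starting color may be chosen in each component and
carried along $C$, and it returns to its starting value because each vertex is
passed twice.

Between half-edges $2$ and $3$ of $w$, the circuit passes once through each
neighbor of $w$ in $\mathcal{L}(D,C)$, and an even number of times through
every other vertex. So an even coloring has
\[
f_{1}+f_{2}=x_{w},\qquad f_{2}+f_{3}=y_{w},\qquad f_{1}+f_{3}=x_{w}+y_{w}.
\]
It follows that a coloring is constant on each closed curve of $S(T)$ if and
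only if it is even and its vector $x$ satisfies (\ref{system}). Counting these
colorings with Lemma \ref{dimension} gives
$c(S(T))=k+\nu(\mathcal{L}(D,C),T)$. As $\mathcal{L}(D,C)$ has $k-1$ free
loops, the two brackets agree term by term.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} M. Aigner and H. van der Holst, Interlace polynomials,
\textit{Linear Algebra Appl.} \textbf{377} (2004) 11--30.

\bibitem{B1} A. Bouchet, Isotropic systems, \textit{European J. Combin.}
\textbf{8} (1987) 231--244.

\bibitem{B2} A. Bouchet, Graphic presentations of isotropic systems,
\textit{J. Combin. Theory Ser. B} \textbf{45} (1988) 58--76.

\bibitem{BH} R. Brijder and H. J. Hoogeboom, Interlace polynomials for
multimatroids and delta-matroids, \textit{European J. Combin.} \textbf{40}
(2014) 142--167; arXiv:1010.4678.

\bibitem{CL} M. Cohn and A. Lempel, Cycle decomposition by disjoint
transpositions, \textit{J. Combin. Theory Ser. A} \textbf{13} (1972) 83--89.

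\bibitem{IM} D. P. Ilyutko and V. O. Manturov, Graph-links, arXiv:1001.0384.

\bibitem{J} F. Jaeger, On some algebraic properties of graphs, in
\textit{Progress in Graph Theory}, Waterloo (1982) (Academic Press, Toronto,
1984), pp. 347--366.

\bibitem{Kau} L. H. Kauffman, State models and the Jones polynomial,
\textit{Topology} \textbf{26} (1987) 395--407.

\bibitem{Kv} L. H. Kauffman, Virtual knot theory, \textit{European J. Combin.}
\textbf{20} (1999) 663--691.

\bibitem{T2} L. Traldi, A bracket polynomial for graphs, II. Links, Euler
circuits and marked graphs, \textit{J. Knot Theory Ramifications} \textbf{19}
(2010) 547--586.

\bibitem{T4} L. Traldi, A bracket polynomial for graphs, IV. Undirected Euler
circuits, graph-links and multiply marked graphs, \textit{J. Knot Theory
Ramifications} \textbf{20} (2011) 1093--1128; arXiv:1003.1560. Theorem and
section numbers refer to the arXiv version.

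\bibitem{Tbn} L. Traldi, Binary nullity, Euler circuits and interlace
polynomials, \textit{European J. Combin.} \textbf{32} (2011) 944--950.

\bibitem{Tint} L. Traldi, On the interlace polynomials, \textit{J. Combin.
Theory Ser. B} \textbf{103} (2013) 184--208; arXiv:1008.0091.

\bibitem{Tnon} L. Traldi, Interlacement in 4-regular graphs: a new approach
using nonsymmetric matrices, \textit{Contrib. Discrete Math.} \textbf{9}
(2014) 85--97; arXiv:1204.0482.

\bibitem{Tmat} L. Traldi, Binary matroids and local complementation,
\textit{European J. Combin.} \textbf{45} (2015) 21--40; arXiv:1301.4946.

\bibitem{TZ} L. Traldi and L. Zulli, A bracket polynomial for graphs, I,
\textit{J. Knot Theory Ramifications} \textbf{18} (2009) 1681--1709.

\bibitem{VDD} M. Van den Nest, J. Dehaene and B. De Moor, Graphical description
of the action of local Clifford transformations on graph states,
\textit{Phys. Rev. A} \textbf{69} (2004) 022316; arXiv:quant-ph/0308151.

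\end{thebibliography}
\end{document}
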